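\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand\BP{\mathsf{CB}}
\newcommand\vp{\mathsf{vp}}
\newcommand\vpf{\mathsf{vp}^*}
\newcommand\HH{\mathcal H}

\title{A short proof of the Erd\H os--Pyber theorem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, direct proof is given that the edges of a $d$-uniform hypergraph on
$n$ vertices can be partitioned into complete $d$-partite subhypergraphs with
no vertex in more than $(1/d!+o(1))n^{d-1}/\log n$ of them. This statement
contains the integral and the fractional Erd\H os--Pyber theorems of Csirmaz,
Ligeti and Tardos, both for graphs and for hypergraphs, and has the optimal
constant found by Krapivin, Przybocki, Sanhueza-Matamala and Subercaseaux. The
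proof is a single explicit construction, in which each edge is assigned to one
of its vertices by a sum modulo $d$. It needs no reduction to graphs, no
weights, and no argument for balancing the loads.
\end{abstract}

\section{Introduction}\label{sec:intro}

Partitions of graphs into complete bipartite pieces give secret sharing
schemes, and the share of a participant grows with the number of pieces that
contain the corresponding vertex. Erd\H os and Pyber \cite{EP} showed that on
$n$ vertices this number can always be kept at $O(n/\log n)$. (Logarithms are
to base $2$.) Csirmaz, Ligeti and Tardos \cite{CLT} extended the theorem to
$d$-uniform hypergraphs. Their bound is $(c+o(1))n^{d-1}/\log n$, with
$c=1/(d-2)!$ for partitions and $c=1/d!$ for fractional partitions. Krapivin,
Przybocki, Sanhueza-Matamala and Subercaseaux \cite{KPSS} later reached
$c=1/d!$ for partitions, and proved that for partitions no smaller constant is
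possible.

Both hypergraph proofs have two stages. First a theorem on graphs is proved,
with an additional bound on the total number of pieces. Then the hyperedges are
distributed among the link graphs of the $(d-2)$-sets, and the theorem is
applied in each link. To obtain $1/d!$, something must be saved at each stage.
In \cite{CLT} both stages are carried out a second time, with weights. In
\cite{KPSS} the first stage uses an almost regular tournament on blocks of
vertices and treats the edges inside blocks separately, while the second needs
a distribution of hyperedges among links that balances the loads.

Our proof has one stage, and gives all these upper bounds at once. As in
Lupanov's decomposition of Boolean matrices \cite{Lupanov}, and as in
\cite{CLT,KPSS}, we group vertices according to their neighborhoods in a short
interval. As in \cite{CLT,KPSS}, our pieces have $d-2$ singleton parts. The
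simplification comes from letting the sum of an edge modulo $d$ decide which of
its vertices is responsible for it. This rule is borrowed from the $124$-card
version of Cheney's five-card trick, where it selects the card to be hidden;
see Kleber \cite{Kleber}. Here it confines a neighborhood to one residue class,
so the intervals can be $d$ times longer than usual. That observation replaces
both of the savings above.

Section~\ref{sec:results} fixes the notation and states the results, and
Sect.~\ref{sec:proof} contains the entire proof. The separate results of
\cite{CLT} on very dense graphs and on lower bounds are not treated here.

\section{Preliminaries and results}\label{sec:results}

\subsection{Decomposition of uniform hypergraphs}

We use the notation of \cite{CLT}. Let $d\ge2$. The edges of a
\emph{$d$-uniform hypergraph} $\HH=(V,E)$ are $d$-element subsets of $V$, so
graphs are the case $d=2$. Given $d$ disjoint nonempty \emph{partite sets}, the
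\emph{complete $d$-partite hypergraph} on them, or \emph{$d$-cuph}, has as its
edges all sets formed by one vertex from each partite set.

A \emph{$\BP$-partition} of $\HH$ is a family of $d$-cuphs whose edge sets
partition $E$. The \emph{load} of a vertex counts the members of the family in
which it lies, and $\vp_\BP(\HH)$ is the least possible maximum load. In a
\emph{fractional} $\BP$-partition the $d$-cuphs contained in $\HH$ carry
nonnegative weights that add up to $1$ on every edge. Loads are then counted
with weights, and the least possible maximum load is $\vpf_\BP(\HH)$. Since the
weights may be $0$ and $1$,
\begin{equation}\label{eq:frac}
  \vpf_\BP(\HH)\le\vp_\BP(\HH).
\end{equation}

\subsection{Secret sharing}

A perfect secret sharing scheme for $\HH$ gives a share to every vertex. The
shares of a set of vertices determine the secret if the set contains an edge,
and are independent of the secret otherwise. The \emph{complexity}
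$\sigma(\HH)$ is the infimum, over such schemes, of the largest entropy of a
share divided by the entropy of the secret. Stinson's decomposition theorem
\cite{Stinson} gives $\sigma(\HH)\le\vpf_\BP(\HH)$; see
\cite[Sect.~2.3]{CLT}. We use this fact only for Corollary~\ref{cor:secret}.

\subsection{Our results}

Throughout, $d$ is fixed and $n$ tends to infinity. We give a new proof of the
following theorem, which in this form is due to \cite{KPSS}.

\begin{thm}\label{thm:main}
For $d\ge2$, every $d$-uniform hypergraph $\HH$ on $n$ vertices satisfies
\[
  \vp_\BP(\HH)\le\Big(\frac1{d!}+o(1)\Big)\frac{n^{d-1}}{\log n}.
\]
\end{thm}

By (\ref{eq:frac}) the same bound holds for $\vpf_\BP(\HH)$. As
$1/d!\le1/(d-2)!$, both assertions of \cite[Theorem~3]{CLT} follow, and the
case $d=2$ gives both assertions of \cite[Theorem~2]{CLT}. We also recover the
general bound on secret sharing from that paper.

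\begin{cor}\label{cor:secret}
Every $d$-uniform hypergraph $\HH$ on $n$ vertices has complexity
$\sigma(\HH)\le(1/d!+o(1))\,n^{d-1}/\log n$.
\end{cor}

\section{Graphs and uniform hypergraphs -- proof of the theorem}
\label{sec:proof}

Theorem~\ref{thm:main} follows from the lemma below on taking
$k=\lceil\log n-2\log\log n\rceil$ for large $n$. Indeed, the first term of the
bound is at most $n^{d-1}/(d!\,k)$, where $k=(1+o(1))\log n$, and the second is
$O(n^{d-1}/\log^2n)$, because $2^k\le2n/\log^2n$.

\begin{lemma}\label{lemma:k}
Let $n\ge d\ge2$ and $k\ge1$ be integers. Every $d$-uniform hypergraph $\HH$ on
$n$ vertices satisfies
\[
  \vp_\BP(\HH)\le\frac1{dk}\binom n{d-1}+\big(d2^k+dk+1\big)\binom n{d-2}.
\]
\end{lemma}

\begin{proof}
Let the vertices be $1,\dots,n$. The \emph{owner} of an edge
$\{v_1<\dots<v_d\}$ is the vertex $v_j$ with
\[
  j\equiv v_1+\dots+v_d\pmod d.
\]

For each $(d-2)$-set $A$, cut the vertices that exceed every element of $A$
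into nonempty intervals $I$ of $dk$ consecutive integers, the last one possibly
shorter. Call each such pair $(A,I)$ a \emph{row}, and call the sets
$A\cup\{x\}$ with $x\in I$ its \emph{members}. Every $(d-1)$-set is a member of
exactly one row, since $x$ must be its largest element. For each $A$ at most
one row has fewer than $dk$ members, so the number $R$ of rows satisfies
\begin{equation}\label{eq:rows}
  R\le\frac1{dk}\binom n{d-1}+\binom n{d-2}.
\end{equation}

\emph{The partition.} In a row $(A,I)$, define for every vertex $u$
\[
  N(u)=\{x\in I: A\cup\{x,u\}\text{ is an edge of $\HH$ owned by }u\}.
\]
For each nonempty set $S$ that occurs as some $N(u)$, take the $d$-cuph whose
partite sets are $S$, $T_S=\{u:N(u)=S\}$ and the singletons of $A$. For all
$x\in S$ and $u\in T_S$, the set $A\cup\{x,u\}$ is an edge owned by $u$; in
particular, the partite sets are disjoint. Each edge $e$ of $\HH$ lies in
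exactly one of the $d$-cuphs taken: if $u$ is its owner, this is the one with
$S=N(u)$ in the row of $e\setminus\{u\}$.

\emph{A row yields at most $d2^k+dk$ of the $d$-cuphs.} If $u\in A$, then
$N(u)$ is empty. If $u\notin A\cup I$, then all of $I$ lies on one side of $u$,
so the position $j$ of $u$ in $A\cup\{x,u\}$ is the same for all $x\in I$.
Hence every $x\in N(u)$ satisfies
\[
  x\equiv j-u-\sum_{a\in A}a\pmod d.
\]
Each of the $d$ residue classes meets $I$ in at most $k$ elements, so these
vertices $u$ give at most $d2^k$ different sets $N(u)$. The vertices $u\in I$
give at most $dk$ more.

\emph{The load.} In each row a vertex $v$ belongs to at most one set $T_S$. It
can belong to another partite set only if $v\in A\cup I$, that is, only if some
member of the row contains $v$. There are at most $\binom n{d-2}$ such members
altogether, hence at most that many such rows. So the load of $v$ is at most
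$R+(d2^k+dk)\binom n{d-2}$, and (\ref{eq:rows}) completes the proof.
\end{proof}

\end{document}
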